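# Families of Thue equations of unbounded degree with effective bounds for the solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We twist a binary form by all roots of all units of a number field $K$, so that the unit, the degree $d$ and the field of the equation vary together. For every $K$, and all twists outside $K$ with $d\ge3$, we bound the solutions of $|F(x,y)|\le k$ effectively by a constant times $k^{(1+o(1))/d}$. The exponent is asymptotically optimal. The proof rests on an asymptotic formula for the values of these forms, which also describes the solutions of the corresponding Thue–Mahler equations.

## 1. Statements

For a nonzero algebraic number $\gamma$ of degree $d$, let $f_\gamma\in\mathbf Z[X]$ be its primitive minimal polynomial, and put $F_\gamma(X,Y)=Y^df_\gamma(X/Y)$. We write $\mathrm h(\gamma)$ for the absolute logarithmic height, $H(\gamma)=e^{\mathrm h(\gamma)}$, and $\mathrm m(\gamma)=d\,\mathrm h(\gamma)$ for the logarithmic Mahler measure.

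Fix a number field $K$ and $\alpha\in K^\times$, and consider the inequalities
$$|F_{\alpha\epsilon}(x,y)|\le k,\qquad x,y\in\mathbf Z,\quad xy\ne0,\tag{1}$$
in which $\epsilon$ is also unknown. Levesque and Waldschmidt [11] let $\epsilon$ run over the units of a cubic field $K$ which is not totally real. For $\alpha\epsilon\notin\mathbf Q$, they bounded $|x|$, $|y|$ and $H(\epsilon)$ effectively by a constant times a power of $k$. Here $K$ is arbitrary and $\epsilon$ runs over the group
$$\mathcal E=\{\epsilon\in\overline{\mathbf Q}^{\times}\mid \epsilon^n\text{ is a unit of $K$ for some }n\ge1\}.$$
The degrees of the forms in (1) are then unbounded.

**Theorem 1.** *There are effectively computable constants $\kappa_1,\kappa_2>0$, depending only on $K$ and $\alpha$, with the following property. Let $\epsilon\in\mathcal E\setminus K$, and suppose that $\alpha\epsilon$ has degree $d\ge3$. Then, for every $k\ge1$, every solution of (1) satisfies*
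$$\max\{|x|,\,|y|,\,H(\epsilon)\}\le\kappa_1\,k^{\frac1d+\kappa_2\frac{\log d}{d^2}}.$$

Taking $y=1$ and $x$ large shows that the exponent cannot be smaller than $1/d$.

For large $d$, Theorem 1 comes from a more precise result. Let $S$ be a finite set of places of $K$ containing the infinite ones, and let $U$ be the group of $S$-units. Let $\Gamma$ be the group of algebraic numbers having a positive power in $U$. Every subgroup of finite rank of $\overline{\mathbf Q}^\times$ lies in such a group. For a nonzero integer $a$, let $[a]_P$ be its largest positive divisor having no prime factor $\le P$.

**Theorem 2.** *For $0<\eta\le1/2$ there is an effectively computable constant $\kappa_3$, depending only on $K$, $S$ and $\eta$, with the following property. Let $\beta\neq0$ be algebraic, let $\gamma\in\Gamma$, and suppose that $\xi=\beta\gamma$ is not a root of unity. Put*
$$D=[K(\beta):\mathbf Q],\qquad d=[\mathbf Q(\xi):\mathbf Q],\qquad \Delta=\min\{d,\mathrm m(\xi)\}.$$
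*Then, for every $P\ge1$,*
$$\Bigl|\log[f_\xi(1)]_P-\mathrm m(\xi)\Bigr|\le(2D)^{\kappa_3}\Bigl(\Delta^{\vartheta+\eta}+P^{3D^3}\,\frac{\log(2+\Delta)}{\Delta}\,\mathrm m(\xi)\Bigr),$$
*where $\vartheta=0$ if $\beta\in K$, and $\vartheta=1/2$ otherwise.*

The link with Thue equations is that $f_{\gamma y/x}(1)$ divides $F_\gamma(x,y)$. Since $\kappa_3$ does not depend on $\beta$, the number $\alpha$ may vary as well.

**Corollary 1.** *There is an effectively computable constant $\kappa_4$, depending only on $K$, with the following property. Let $\alpha\neq0$ be any algebraic number and let $\epsilon\in\mathcal E$. If $\alpha\epsilon$ has degree $d\ge(2[K(\alpha):\mathbf Q])^{\kappa_4}$, then every solution of (1) satisfies*
$$\max\{|x|,\,|y|,\,H(\epsilon)\}\le2H(\alpha)\,k^{1/(d-d^{3/4})}.$$

The next corollary solves the Thue–Mahler equations of the family.

**Corollary 2.** *Let $P\ge1$ be at least as large as every prime lying below $S$. There is an effectively computable finite set $\Theta\subset\overline{\mathbf Q}^\times$ with the following property. Let $\gamma\in\Gamma$ satisfy $[K(\gamma):K]\ge3$, and let $x,y$ be coprime nonzero integers such that $\gamma y/x$ is not a root of unity. Then $F_\gamma(x,y)$ has no prime factor $>P$ if and only if $(\gamma y/x)^n\in\Theta$ for some $n\ge1$.*

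**Corollary 3.** *In Theorem 2, suppose that $\beta\notin\Gamma$. If $d$ exceeds an effectively computable number depending only on $K$, $S$ and $D$, then $f_{\beta\gamma}(1)$ has a prime factor larger than $d^{1/(4D^3)}$.*

Earlier work on twists by units concerns forms of bounded degree. Finiteness for arbitrary $K$ was proved ineffectively in [10]. Effective results are given in [12] for a large subset of the units, in [13] for subgroups of rank one, and in [8, 9] for the simplest cubic fields. Our treatment of small degrees in §5 is close to that of [12].

In unbounded degree, two extreme cases are classical: binomial forms ([19, Chapter 2], [7]) and twists by roots of unity (Schinzel [17], Stewart [20]). Our proof combines the ideas used in these two cases. What is new is an estimate which is uniform in $\gamma$ over the whole of $\Gamma$ and in $\beta$. In particular, Corollary 3 bounds the degree of the points of $\Gamma$ which are $S$-integral relative to $\beta^{-1}$. For fixed $\beta$, the finiteness of these points is a theorem of Grant and Ih [6], extending [1]. For roots of unity, a bound uniform in $\beta$ is due to Yap [21].

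Theorem 1 does not settle the conjecture of [12], which concerns the excluded case $\epsilon\in K$. When $K$ is cubic and not totally real, [11] supplies that case, so the conclusion then holds for all $\epsilon\in\mathcal E$ with $d\ge3$. We make no use of the recently announced effective forms of the $abc$ and Vojta inequalities quoted in [23].

**Example.** Let $\lambda=2\cos(2\pi/7)$. The totally real cubic field $K=\mathbf Q(\lambda)$ has fundamental units $\lambda$ and $\lambda+1$. For integers $b\ge2$, $s$, $t$ with $\gcd(b,s,t)=1$, the form
$$F_{b,s,t}(X,Y)=\mathrm N_{K/\mathbf Q}\bigl(X^b-\lambda^s(\lambda+1)^tY^b\bigr)$$
is irreducible of degree $3b$. Theorem 1 gives an effective absolute bound for $|x|$, $|y|$, $|s|/b$ and $|t|/b$ whenever $F_{b,s,t}(x,y)=\pm1$ and $xy\ne0$. The degree itself is not bounded, since $F_{b,0,1}(1,1)=\pm1$ for all $b$. This explains the form of Corollary 2.

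## 2. Elementary estimates

Let $p$ be a prime or $\infty$, with $\mathbf C_\infty=\mathbf C$. For $z\in\mathbf C_p\setminus\{0,1\}$ put
$$\lambda_p(z)=\log\frac{\max\{1,|z|_p\}}{|1-z|_p}.$$
We have $\lambda_p(1/z)=\lambda_p(z)$. If $N\ge1$ and $z^N\ne1$, then
$$0\le\lambda_p(z)\le\lambda_p(z^N)\quad(p\text{ prime}),\qquad-\log2\le\lambda_\infty(z)\le\lambda_\infty(z^N)+\log N.\tag{2}$$

For algebraic $\xi\ne0,1$ of degree $d$, let $\ell_p(\xi)$ be the mean of $\lambda_p$ over the conjugates of $\xi$ in $\mathbf C_p$. By definition, $d\,\ell_\infty(\xi)=\mathrm m(\xi)-\log|f_\xi(1)|$. For $p$ prime, Gauss's lemma gives $d\,\ell_p(\xi)=-\log|f_\xi(1)|_p$. Hence
$$\mathrm m(\xi)-\log[f_\xi(1)]_P=d\,\ell_\infty(\xi)+d\sum_{p\le P}\ell_p(\xi).\tag{3}$$

Let $x,y$ be coprime nonzero integers, let $\gamma\neq0$ be algebraic, and put $\xi=\gamma y/x$. The polynomial $F_\gamma(xX,y)$ vanishes at $\xi$, so it equals $g\,f_\xi(X)$ for a nonzero integer $g$. Thus
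$$F_\gamma(x,y)=g\,f_\xi(1).\tag{4}$$
Every prime factor of $g$ divides the leading or the constant coefficient of $f_\gamma$.

If $\epsilon$ is an algebraic unit, then $\mathrm h(\epsilon y/x)$ is the mean of $\log\max\{|x|,|\epsilon'y|\}$ over the complex conjugates $\epsilon'$ of $\epsilon$. This mean is at least each of $\log|x|$, $\log|y|$ and $\mathrm h(\epsilon)$. Therefore
$$\max\{|x|,\,|y|,\,H(\epsilon)\}\le H(\alpha)\,H(\alpha\epsilon y/x).\tag{5}$$

We use two standard facts about number fields of degree at most $D$. Such a field contains at most $2D^2$ roots of unity. Its nonzero elements other than roots of unity have height at least $(2D)^{-c}$, with $c$ absolute and effective [4].

The first lemma separates the radical part of a number from its cyclotomic part. It is a variant of Schinzel's theorem on abelian binomials [18].

**Lemma 1.** *Let $K'$ be a number field with $w$ roots of unity, and let $K'_\infty$ be obtained by adjoining all roots of unity to $K'$. Let $\xi\ne0$ have a positive power in $K'$, and put $n=[K'_\infty(\xi):K'_\infty]$. Then $\xi^n=\zeta\theta$, where $\zeta$ is a root of unity, $\theta\in K'_\infty$ and $\theta^w\in K'$.*

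*Proof.* By Kummer theory, $\rho=\xi^n$ lies in $K'_\infty$. Choose $N\geq1$ with $\rho^N\in K'$. Each $\tau$ in the abelian group $\mathrm{Gal}(K'_\infty/K')$ raises the $N$-th roots of unity to some power $a_\tau\in\mathbf Z$. For any $\sigma$ in this group we have $\sigma\rho=\omega\rho$ with $\omega^N=1$, and so
$$\sigma\bigl(\tau(\rho)\rho^{-a_\tau}\bigr)=\tau(\omega\rho)(\omega\rho)^{-a_\tau}=\tau(\rho)\rho^{-a_\tau}.$$
Hence $\rho^{a_\tau-1}$ is a root of unity times an element of $K'$. The same is true of $\rho^e$, where $e$ is the greatest common divisor of $N$ and all the $a_\tau-1$. Every $\tau$ fixes the $e$-th roots of unity, so $e$ divides $w$. Thus $\rho^w=\zeta^wb$ with $\zeta$ a root of unity and $b\in K'$. Take $\theta=\rho/\zeta$. ∎

Fix a basis $u_1,\dots,u_r$ of $U$ modulo torsion.

**Lemma 2.** (a) *If $\gamma\in\Gamma$ lies in a field $L\supset K$ of degree $D$ over $\mathbf Q$, then $\gamma^N=u_1^{c_1}\cdots u_r^{c_r}$ with $1\le N\le2D^3$ and $|c_i|\le\kappa_5N\,\mathrm h(\gamma)$. Here $\kappa_5$ is effective and depends only on the $u_i$.*

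(b) *If $\gamma\in\Gamma$, $\beta\in\overline{\mathbf Q}^\times\setminus\Gamma$ and $D=[K(\beta):\mathbf Q]$, then $\mathrm h(\beta\gamma)\ge(2D)^{-\kappa_6}$, with $\kappa_6$ absolute and effective.*

*Proof.* The conjugates of $\gamma$ over $K$ differ from $\gamma$ by roots of unity.

(a) The $S$-unit $\mathrm N_{L/K}(\gamma)$ is therefore $\gamma^{[L:K]}$ times a root of unity of $L$. Take $N$ to be $[L:K]$ times the number of roots of unity in $L$. The bound for the $c_i$ holds because the height defines a norm on $U\otimes\mathbf R$.

(b) Suppose first that $\beta/\sigma\beta$ is not a root of unity for some automorphism $\sigma$ of $\overline{\mathbf Q}$ over $K$. This quotient has degree at most $D^2$, and $2\mathrm h(\beta\gamma)\ge\mathrm h(\beta/\sigma\beta)$, which gives the result.

Otherwise $\beta^{[K(\beta):K]}$ is a root of unity times some $b\in K^\times$, and $b\notin U$. There is then a place $v\notin S$ with $|b|_v\ne1$. The places above $v$ contribute at least $(\log2)/D$ to the height of $\beta\gamma$ or of its inverse. ∎

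The last lemma averages over a cyclotomic orbit. We write $\tau(q)$ for the number of divisors of $q$.

**Lemma 3.** *Let $\zeta\in\mathbf C_p$ be a root of unity of order $q$, and let $G$ be a subgroup of $(\mathbf Z/q\mathbf Z)^\times$. Suppose that the characters trivial on $G$ have conductor at most $f$. For $z\in\mathbf C_p^\times$ with $z^q\ne1$, put $\Sigma=\sum_{a\in G}\lambda_p(\zeta^az)$. If $p$ is prime, then $0\le\Sigma\le\lambda_p(z^q)$. If $p=\infty$, then*
$$|\Sigma|\le\lambda_\infty(z^q)+2+\sqrt f\,\tau(q)\log(q+1).$$

*Proof.* For $p$ prime the terms are nonnegative, and their sum over all $a$ modulo $q$ is $\lambda_p(z^q)$.

Let $p=\infty$. After inverting $z$ and $\zeta$ if necessary, we may assume $|z|\le1$. Put $R=e^{-1/q}$. For $|v|\le1$ we have
$$|1-Rv|^2-R|1-v|^2=(1-R)(1-R|v|^2)\ge0,$$
so the function $\psi(v)=\log|1-Rv|-\log|1-v|+1/(2q)$ is nonnegative. Extending the sum to all $a$ modulo $q$ gives
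$$0\le\sum_{a\in G}\psi(\zeta^az)\le\log|1-e^{-1}z^q|+\lambda_\infty(z^q)+\tfrac12\le\lambda_\infty(z^q)+1.$$

It remains to estimate $\Sigma'=\sum_{a\in G}\log|1-R\zeta^az|$. The sum $\sum_{a\in G}\zeta^{aj}$ is the mean of the Gauss sums $\sum_a\chi(a)\zeta^{aj}$ over the characters $\chi$ trivial on $G$. Each of these has modulus at most $\sqrt f\gcd(j,q)$, by the formula for Gauss sums of induced characters [16, Theorem 9.12]. Expanding the logarithm, we obtain
$$|\Sigma'|\le\sqrt f\sum_{j\ge1}\frac{R^j}{j}\gcd(j,q)\le\sqrt f\sum_{e\mid q}\sum_{i\ge1}\frac{R^{ei}}{i}\le\sqrt f\,\tau(q)\log\frac1{1-R}.$$
Since $1-R\ge1/(q+1)$ and $\Sigma=\sum_{a\in G}\psi(\zeta^az)-\Sigma'-|G|/(2q)$, the lemma follows. ∎

## 3. Diophantine tools

The first tool is a simplified form of the theorems of Matveev [15] and Yu [22].

**Proposition 1.** *For each $s\ge1$ there is an effectively computable $c(s)$ with the following property. Let $\alpha_1,\dots,\alpha_s$ be nonzero elements of a number field of degree $D$ embedded in $\mathbf C_p$. Let $b_1,\dots,b_s$ be integers of absolute value at most $B$, where $B\ge2$, and suppose that $\omega=\alpha_1^{b_1}\cdots\alpha_s^{b_s}\ne1$. Then*
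$$\lambda_p(\omega)\le(2D)^{c(s)}\,p^D\,(\log B)\prod_{i=1}^s\max\{1,\mathrm h(\alpha_i)\}.$$

Here and below, a power of $p$ is read as $1$ when $p=\infty$.

The second tool is needed only in bounded degree.

**Proposition 2.** *Let $L\subset\mathbf C$ be a number field and let $0<\delta\le1$. There is an effectively computable $C(L,\delta)$ such that, for every $\mu\in L^\times$ and every unit $u$ of $L$ with $\mu u\ne1$,*
$$\lambda_\infty(\mu u)\le\delta\,\mathrm h(\mu u)+C(L,\delta)\bigl(1+\mathrm h(\mu)\bigr).$$

*Proof.* By [5, §4.2], the inequality $\log|1-\mu u|<-\delta\,\mathrm h(u)$ implies $\mathrm h(u)\le C'(1+\mathrm h(\mu))$, with $C'=C'(L,\delta)$ effective. In that case we apply Liouville's inequality to $1-\mu u$. In the opposite case we use $\mathrm h(u)\le\mathrm h(\mu u)+\mathrm h(\mu)$. Both cases give the result, since $\lambda_\infty(z)\le\log2+\max\{0,-\log|1-z|\}$. ∎

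We also use the effective theorem on unit equations: for given nonzero $a,b$ in a number field, the solutions of $au+bv=1$ in $S$-units have effectively bounded height [5, Chapter 4].

## 4. Proof of Theorem 2

In this section, $A\ll B$ means $A\le(2D)^\kappa B$, with $\kappa$ effective and depending only on $K$, $S$ and $\eta$.

Apply Lemma 1 with $K'=K(\beta)$, and write
$$\rho=\xi^n=\zeta\theta,\qquad L=K'(\theta),\qquad D_1=[L:\mathbf Q]\le2D^3.$$
Let $q$ be the order of $\zeta$. The group $G=\mathrm{Gal}(L(\zeta)/L)$ has index at most $D_1$ in $(\mathbf Z/q\mathbf Z)^\times$. Since $L(\zeta)\subset K'_\infty$, the polynomial $X^n-\rho$ is irreducible over $L(\zeta)=L(\rho)$. Thus $[L(\xi):L]=n|G|$. As $\mathrm h(\theta)=n\,\mathrm h(\xi)$, we get
$$n|G|\le d\le D_1n|G|,\qquad|G|\,\mathrm h(\theta)\le\mathrm m(\xi).\tag{6}$$
The number $\theta$ is not a root of unity, so $1\ll\mathrm h(\theta)$. It follows from (6) that
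$$\varphi(q)\le D_1|G|\ll\Delta.\tag{7}$$

The conjugates of $\xi$ over $L(\zeta)$ are the numbers $\omega\xi$ with $\omega^n=1$. Since $\sum_{\omega^n=1}\lambda_p(\omega z)=\lambda_p(z^n)$, we have
$$\ell_p(\rho)=n\,\ell_p(\xi).\tag{8}$$
Group the embeddings of $L(\zeta)$ in $\mathbf C_p$ according to their restriction $\sigma$ to $L$. By (6) and (8),
$$d\,|\ell_p(\xi)|\le D_1\max_\sigma\Bigl|\sum_{a\in G}\lambda_p(\zeta_\sigma^a\,\sigma\theta)\Bigr|,\tag{9}$$
where each $\zeta_\sigma$ has order $q$. We now estimate the two quantities occurring in Lemma 3.

**The cyclotomic term.** We can always take $f=q$. If $\beta\in K$, then $(\theta/\beta^n)^w$ lies in $K\cap\Gamma=U$. Hence $L$ lies in the fixed number field generated by the $w$-th roots of the elements of $U$. The characters trivial on $G$ are those of the abelian field $L\cap\mathbf Q(\zeta)$, so their conductors are then bounded. In both cases, the standard estimates for $\varphi(q)$ and $\tau(q)$, together with (7), give
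$$2+\sqrt f\,\tau(q)\log(q+1)\ll\varphi(q)^{\vartheta+\eta}\ll\Delta^{\vartheta+\eta}.\tag{10}$$

**The Diophantine term.** We claim that, for every $\sigma$,
$$\lambda_p(\sigma\theta^q)\ll p^{D_1}\max\{1,\mathrm h(\xi)\}\log(2+\Delta).\tag{11}$$
The point is that the height of $\xi$ appears here, and not the height of $\theta$, which is $n$ times larger.

*First case: $\xi\notin\Gamma$ or $\mathrm h(\xi)\ge1$.* By Lemma 2(b) we have $n\le d\ll\Delta$. The number $\theta/\beta^n=\gamma^n/\zeta$ lies in $\Gamma\cap L$, so Lemma 2(a) gives
$$\theta^N=\beta^{nN}u_1^{c_1}\cdots u_r^{c_r},\qquad N\ll1.$$
We reduce the exponents modulo $n$, a device used in [2, 3]. Write $c_i=nc_i'+b_i$ with $0\le b_i<n$, and put $\nu=\beta^N\prod u_i^{c_i'}$. Then $\theta^N=\nu^n\prod u_i^{b_i}$, whence
$$\mathrm h(\nu)\le N\,\mathrm h(\xi)+\sum_i\mathrm h(u_i)\ll\max\{1,\mathrm h(\xi)\}.$$
Apply Proposition 1 to
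$$\theta^{Nq}=\nu^{nq}u_1^{qb_1}\cdots u_r^{qb_r}\ne1,$$
with $B=2nq$. From $q\le2\varphi(q)^2$ and (7) we get $\log B\ll\log(2+\Delta)$. Together with (2), this proves (11).

*Second case: $\xi\in\Gamma$ and $\mathrm h(\xi)<1$.* Now $\Delta=\mathrm m(\xi)$ and $\theta\in\Gamma\cap L$. By Lemma 2(a) and (6), we have $\theta^N=\prod u_i^{c_i}$ with $N\ll1$ and $|c_i|\ll\Delta$. Proposition 1, applied to $\theta^{Nq}=\prod u_i^{qc_i}$, again gives (11).

Finally, note that $\max\{1,\mathrm h(\xi)\}=\mathrm m(\xi)/\Delta$ and that
$$1+\sum_{p\le P}p^{D_1}\le2P^{3D^3}.$$
Insert (10) and (11) in Lemma 3, then use (9) and (3). This proves Theorem 2. ∎

## 5. Proofs of Theorem 1 and of the corollaries

In Theorem 1 and Corollary 1 we may assume that $x$ and $y$ are coprime. Indeed, dividing them by a common factor $e$ divides $k$ by $e^d$, and the exponents of $k$ in both statements are at least $1/d$. For these two statements we take $\Gamma=\mathcal E$ and $P=1$, and we put $\beta=\alpha y/x$ and $\xi=\beta\epsilon$.

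**Proof of Theorem 1 for large degree.** If $\mathrm h(\xi)\le1$, then (5) suffices. Otherwise $\Delta=d$. Theorem 2 with $\eta=1/2$, combined with (4), gives an effective constant $\kappa_7$ such that
$$\log k\ge(d-\kappa_7\log d)\,\mathrm h(\xi)-\kappa_7\sqrt d.$$
Choose $d_0$ such that $\kappa_7\log d\le d/2$ for all $d\ge d_0$. For these degrees,
$$\mathrm h(\xi)\le\Bigl(\frac1d+2\kappa_7\frac{\log d}{d^2}\Bigr)\log k+2\kappa_7,$$
and (5) gives the result.

**Proof of Theorem 1 for $3\le d<d_0$.** Put $\gamma=\alpha\epsilon$ and
$$B=\max\{\log|x|,\,\log|y|,\,\mathrm h(\gamma)\}.$$
It suffices to bound $B/\log k$ effectively for $k\ge2$.

By Lemma 2(a), a bounded power of $\epsilon$ is a unit of $K$. Hence the conjugates $\gamma_1,\dots,\gamma_d$ of $\gamma$ lie in a Galois field $L\subset\mathbf C$ which contains $K$ and depends only on $K$ and $d_0$. Each $\gamma_i$ is a conjugate of $\alpha$ times a unit.

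The numbers $v_i=x-\gamma_iy$ have bounded denominators, and $0<|v_1\cdots v_d|\le k$. An integer of $L$ of norm $M\neq0$ is a unit times an integer of height $O_L(1+\log|M|)$, effectively [19, Lemma A.15]. Thus each $v_i$ is a unit times a number of height at most $\kappa_8\log k$. For $i\ne j$ we have
$$v_i-v_j=-y(\gamma_i-\gamma_j)\ne0,\qquad\gamma_iv_j-\gamma_jv_i=x(\gamma_i-\gamma_j)\ne0.\tag{12}$$

Let $0<t<1/2$, to be chosen below, and suppose that $B/\log k$ is large in terms of $t$. In particular, assume $tB\ge\log k$. The letter $c$ will denote effective constants which do not depend on $t$. We write $A\approx A'$ when $\bigl|\log|A/A'|\bigr|\le ctB$.

For $i\ne j$, the quotients $\gamma_i/\gamma_j$, $v_i/v_j$ and $\gamma_iv_j/(\gamma_jv_i)$ are different from $1$ and have height at most $10B$. By Proposition 2 with $\delta=t/20$, the value of $\lambda_\infty$ at each of them is at most $tB$. Therefore
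$$A-A'\approx\max\{|A|,|A'|\}\tag{13}$$
whenever $(A,A')$ is one of the pairs $(\gamma_i,\gamma_j)$, $(v_i,v_j)$, $(\gamma_iv_j,\gamma_jv_i)$.

We now use the hypothesis $\epsilon\notin K$. It provides a conjugate $\omega\gamma$ of $\gamma$, with $\omega\ne1$ a root of unity. Applying automorphisms of $L$, we find for every $i$ an index $j\ne i$ with $|\gamma_j|=|\gamma_i|$. For such a pair, (12) and (13) give
$$y\gamma_i\approx\max\{|v_i|,|v_j|\}\approx x.$$
Thus $\gamma_i\approx x/y$ for all $i$. The product $|\gamma_1\cdots\gamma_d|$ is bounded above and below by positive constants, so $x\approx y$ and $\gamma_i\approx1$. Hence $\mathrm h(\gamma)\le ctB$. If $t$ is small enough, it follows that $x\approx y\approx e^B$.

Number the conjugates so that $|v_1|$ is minimal. Then $|v_1|\le k\le e^{tB}$. By (12) and (13), we have $v_2\approx v_3\approx e^B$, and $\gamma_i-\gamma_j\approx1$ for $i\ne j$. Siegel's identity reads
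$$\Omega-1=\frac{v_1(\gamma_2-\gamma_3)}{v_3(\gamma_1-\gamma_2)},\qquad\text{where}\quad\Omega=\frac{v_2(\gamma_1-\gamma_3)}{v_3(\gamma_1-\gamma_2)}.$$
So $\Omega\ne1$ and $\lambda_\infty(\Omega)\ge(1-ct)B$.

On the other hand, $\mathrm h(\Omega)\le14B$, and $\Omega$ is a unit times a number of height at most $ctB$. Proposition 2 with $\delta=1/28$ gives $\lambda_\infty(\Omega)\le(\frac12+ct)B$. For an effectively chosen small $t$, these two bounds are incompatible. Hence $B/\log k$ is effectively bounded, and Theorem 1 is proved. ∎

**Proof of Corollary 1.** If $\mathrm h(\xi)\le\log2$, use (5). Otherwise $\mathrm m(\xi)/\Delta\le2\mathrm h(\xi)$. With $\eta=1/6$, the error term in Theorem 2 is then at most
$$(2D)^{\kappa_3}\bigl(d^{2/3}+2\mathrm h(\xi)\log(2+d)\bigr),$$
where $D=[K(\alpha):\mathbf Q]$. This is at most $d^{3/4}\mathrm h(\xi)$ when $d\ge(2D)^{\kappa_4}$, for a suitable $\kappa_4$. By (4) we get $\log k\ge(d-d^{3/4})\mathrm h(\xi)$, and (5) completes the proof. ∎

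**Proof of Corollary 2.** Put $\xi=\gamma y/x$. By (4), we have $[F_\gamma(x,y)]_P=[f_\xi(1)]_P$. Suppose that this number is $1$. Apply Theorem 2 with $\beta=y/x$ and $\eta=1/2$, and divide by $\mathrm m(\xi)\ge\Delta$. This bounds $\Delta$ effectively, so $\mathrm m(\xi)$ or $d$ is bounded.

Suppose that $d$ is bounded. By Lemma 2(a), the conjugates of $\gamma$ lie in a fixed number field. Take three distinct conjugates $\omega_0\gamma,\omega_1\gamma,\omega_2\gamma$ over $K$, where the $\omega_j$ are roots of unity. The numbers $v_j=x-\omega_j\gamma y$ are units outside the primes $\le P$, and
$$(\omega_1-\omega_2)v_0+(\omega_2-\omega_0)v_1+(\omega_0-\omega_1)v_2=0.$$
This unit equation bounds the height of $v_1/v_0=(1-\omega_1\xi)/(1-\omega_0\xi)$, and hence that of $\xi$. So $\mathrm m(\xi)$ is effectively bounded in all cases.

By (6) and (7), the number $\rho=\xi^n$ of §4 has effectively bounded degree and height. By (8), it satisfies $[f_\rho(1)]_P=1$. Let $\Theta$ be the set of all nonzero algebraic numbers, other than roots of unity, which satisfy these two bounds and this condition. This set is finite and computable.

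Conversely, if $\xi^n\in\Theta$, then (2) gives $0\le\ell_p(\xi)\le\ell_p(\xi^n)=0$ for every prime $p>P$. Hence $[f_\xi(1)]_P=1$. ∎

**Proof of Corollary 3.** By Lemma 2(b), we have $\Delta\ge(2D)^{-\kappa_6}d$. Take $\eta=1/6$ and $P=d^{1/(4D^3)}$ in Theorem 2. The error term divided by $\mathrm m(\xi)$ is $O(d^{-1/4}\log(2+d))$, with an effective constant depending only on $K$, $S$ and $D$. Hence $[f_\xi(1)]_P>1$ for large $d$. ∎
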